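\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\renewcommand\SS{\mathbb{S}}
\newcommand\LL{\mathcal{L}}
\newcommand\EE{\mathcal{E}}
\newcommand\sinc{\operatorname{sinc}}
\newcommand\supp{\operatorname{supp}}
\newcommand\im{\operatorname{Im}}
\newcommand\va{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\step[1]{\smallbreak\underline{Step #1.}}

\begin{document}

\title[]{Two-term asymptotics of Nikolskii constants\\ on the unit sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n,d,p,q)$ be the best constant in the $L^p$--$L^q$ Nikolskii inequality for polynomials of degree at most $n$ on $\SS^d$, and let $\LL(d,p,q)$ be its counterpart for entire functions of spherical exponential type at most $1$ on $\RR^d$. We prove that
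\[
\lim_{n\to\infty}\frac{C(n,d,p,q)}{n^{d(1/p-1/q)}}=\LL(d,p,q)\qquad\text{for all } d\ge1,\ 0<p<q\le\infty .
\]
For finite $q$, Levin and Lubinsky ($d=1$) and Dai, Gorbachev and Tikhonov had obtained only the lower estimate. We also find the second term: for $1<p<q\le\infty$, and for $p=1$ if $q=\infty$ or $d=1$,
\[
C(n,d,p,q)=\LL(d,p,q)\Bigl(n+\frac dp\Bigr)^{d(1/p-1/q)}\bigl(1+o(n^{-1})\bigr).
\]
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$. We write $\SS^d$ for the unit sphere of $\RR^{d+1}$, $d\sigma$ for its surface measure, $\rho$ for the geodesic distance and $e=(0,\dots,0,1)$ for the north pole. The real spherical polynomials of degree at most $n$ form the space $\Pi_n^d$. A bounded function on $\RR^d$ is said to have \emph{type} $N$ if its Fourier transform is supported in the ball $B(N)=\{|x|\le N\}$. The real functions of type $1$ in $L^p(\RR^d)$ form the class $\EE_p^d$.

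Fix $0<p<q\le\infty$ and put $\ga=d(1/p-1/q)$. The sharp Nikolskii constants are
\[
C_n=C(n,d,p,q)=\sup_{0\ne P\in\Pi_n^d}\frac{\|P\|_q}{\|P\|_p},\qquad
\LL=\LL(d,p,q)=\sup_{0\neq f\in\EE_p^d}\frac{\|f\|_q}{\|f\|_p}.
\]
It is classical that $0<\LL<\infty$ and $C_n=O(n^\ga)$; see \cite{DX,Nik}. By dilation, the best constant for functions of type $N$ is $\LL N^\ga$.

Levin and Lubinsky \cite{LL1,LL2} for $d=1$, and Dai, Gorbachev and Tikhonov \cite[Theorem~1.1]{DGT} in general, proved that
\begin{equation}\label{liminf}
\liminf_{n\to\infty}n^{-\ga}C_n\ge\LL,\qquad 0<p<q\le\infty,
\end{equation}
and that $n^{-\ga}C_n\to\LL$ if $q=\infty$. Ganzburg and Tikhonov \cite{GT} treated derivatives on the circle. For $q=\infty$, Gorbachev and Martyanov obtained the remainder $O(n^{-1})$, for $d=1$ and all $p$ in \cite{GM1}, and for $p\ge1$ and all $d$ in \cite{GM2}; see also \cite{Gor}. Their bounds place $(C_n/\LL)^{1/\ga}-n$ in a bounded interval. For finite $q$, a problem equivalent to the case $d=1$, $(p,q)=(2,4)$ was studied in \cite{GRR}, but the general limit relation has remained open, even on the circle; see the introduction of the survey \cite{Gor}.

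Our first theorem establishes this relation for all exponents.

\begin{thm}\label{thm1}
Let $d\ge1$ and $0<p<q\le\infty$.
\begin{enumerate}[\rm (i)]
\item We have $\lim_{n\to\infty}n^{-\ga}C_n=\LL$, and the supremum defining $\LL$ is attained.
\item With $s_{d,p}=\frac12\bigl(\lceil\frac{d+1}p\rceil+\lceil\frac{d-1}p\rceil\bigr)$,
\[
C_n\le\LL\,(n+s_{d,p})^\ga\bigl(1+o(n^{-1})\bigr).
\]
\item If $d=1$, then $C_n=\LL n^\ga(1+O(n^{-1}))$.
\end{enumerate}
\end{thm}

The second theorem identifies the next term.

\begin{thm}\label{thm2}
Let $d\ge1$ and $1\le p<q\le\infty$. If $p=1$, assume that $q=\infty$ or $d=1$. Then
\begin{equation}\label{main}
C_n=\LL\Bigl(n+\frac dp\Bigr)^{\ga}\bigl(1+o(n^{-1})\bigr).
\end{equation}
\end{thm}

Thus $(C_n/\LL)^{1/\ga}-n\to d/p$, whatever the value of $q$, and the order $n^{-1}$ of the remainder is exact. For $(p,q)=(2,\infty)$, formula \eqref{main} agrees with the identity $C_n^2=\dim\Pi_n^d/\sigma(\SS^d)$. For $d=2$ and $(p,q)=(1,\infty)$, it shows that of the two bounds $\LL(n+1)^2\le C_n\le\LL(n+2)^2$ from \cite{GM3}, the upper one gives the correct second term. For $d=1$ and $q=\infty$, the shift $1/p$ also appears in a conjecture of Instanes \cite{Ins} and in the asymptotics of the zeros of the extremal function, due to Bondarenko, Ortega-Cerd\`a and Seip \cite{BOS}.

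We do not prove \eqref{main} for $p<1$, or for $p=1$ with $q<\infty$ and $d\ge2$. In these cases Theorem \ref{thm1}(ii) gives the upper half of \eqref{main} whenever $1/p$ is an integer, but for $d\ge2$ we obtain no rate in the lower estimate.

The proof of Theorem \ref{thm1}(i) follows the concentration-compactness principle of Lions \cite{Lio}. Passing between periodic and entire functions by multiplication with Fej\'er-type kernels and by periodization is an old device, used for Nikolskii constants in \cite{GM1,GM2,GT}. Theorem \ref{thm2} presents two further difficulties. First, the optimal multipliers are fractional powers; we implement their phases by a change of variable of size $O(n^{-1})$. Second, extremal functions are not known to be radial when $q<\infty$, and periodization along rays then fails to give a polynomial. We show that spherical harmonics of degree beyond $o(\sqrt n)$ in the angular variable can be removed at negligible cost, after which the failure can be repaired.

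Section 2 collects preliminary lemmas, and Section 3 contains the proof of Theorem \ref{thm1}. The proof of Theorem \ref{thm2} occupies Section 4 (angular averaging) and Section 5 (lower and upper estimates). The letters $C,c$ denote positive constants independent of $n$.

\section{Preliminary lemmas}

Put
\[
\sinc t=\frac{\sin t}t,\qquad S(t)=\sinc\frac t2,\qquad \mu(t)=\min\{1,t^2\}.
\]
We shall often use the identities
\begin{equation}\label{fejer}
\sinc t=S(t)\cos\frac t2,\qquad \sum_{k\in\ZZ}S(t+2\pi k)^2=1 .
\end{equation}
In integrals over $\RR^d$ and $\SS^d$, the letter $\mu$ stands for $\mu(|x|)$ and $\mu(\rho(x,e))$, respectively. As in \cite{DGT}, we use the map $\psi(x)=(x\sinc|x|,\cos|x|)$ from $\RR^d$ onto $\SS^d$.

Let $Y=\SS^{d-1}$, and let $\|\cdot\|$, without a subscript, be the norm of $L^p(Y)$. For $t\in\RR$, denote by $F[t]$ the function $\omega\mapsto F(t\omega)$ on $Y$ if $F$ is defined on $\RR^d$, and the function $\omega\mapsto F(\psi(t\omega))$ if $F$ is defined on $\SS^d$. Then $\|F\|_p^p$ equals, respectively,
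\[
\frac12\int_\RR\|F[t]\|^p|t|^{d-1}\,dt\qquad\text{or}\qquad\frac12\int_{-\pi}^\pi\|F[t]\|^p|\sin t|^{d-1}\,dt .
\]

\begin{lem}\label{lem-lift}
Let $P\in\Pi_n^d$ and let $a,b\ge0$ be integers. Then
\[
g(x)=S(|x|)^a\cos^b(|x|/2)\,P(\psi(x))
\]
has type $n+(a+b)/2$. If $ap\ge d+1$, $bp\ge d-1$ and $q<\infty$, then
\[
\|g\|_p^p\le\int_{\SS^d}|P|^p\Bigl(\cos\frac{\rho(x,e)}2\Bigr)^{bp-d+1}d\sigma,\qquad
\|g\|_q^q\ge\int_{\SS^d}|P|^q(1-C\mu)\,d\sigma ,
\]
where $C=C(a,b,q)$. The first inequality does not involve $q$.
\end{lem}

\begin{proof}
The Fourier transforms of $\cos|x|$ and $\sinc|x|$, and hence of all coordinates of $\psi$, are supported in $B(1)$. This gives the type. The first inequality follows from \eqref{fejer} and the bound
\[
|S(t)|^{ap}|\cos(t/2)|^{bp}|t|^{d-1}\le S(t)^2|\sin t|^{d-1}|\cos(t/2)|^{bp-d+1}.
\]
For the second, integrate over $B(\pi)$ only and use $\sin t\le t$.
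\end{proof}

Let $X_m$ be the space of complex polynomials of degree at most $m$ on $Y$. We say that $F$ has \emph{angular degree} $m$ if $F[t]\in X_m$ for all $t$. Let $\Delta_Y$ be the Laplace--Beltrami operator of $Y$, with $\Delta_Y=0$ if $d=1$. Let $\mathcal M_\alpha g(\omega)$ be the mean of $g$ over the points at distance $\alpha$ from $\omega$. For $p\ge1$ and $g\in X_m$ we have the standard estimates (see \cite{DX})
\begin{equation}\label{bern}
\|\Delta_Yg\|\le Cm^2\|g\|,\qquad \|g-\mathcal M_\alpha g\|\le C\alpha^2\|\Delta_Yg\|\quad(d\ge2).
\end{equation}
For a function $u$ on $\SS^d$, put $c_k(u)=\frac1{2\pi}\int_{-\pi}^\pi u[t]e^{ikt}\,dt$. The next lemma estimates the distance from $u$ to $\Pi_n^d$ by these one-dimensional Fourier coefficients.

\begin{lem}\label{lem-proj}
Let $1\le p<\infty$. There are $\va_0,C>0$, depending only on $d$ and $p$, with the following property. Let $1\le m^2\le\va_0n$, and let $u\in C^\infty(\SS^d)$ be real and of angular degree $m$. Suppose that $\|c_{n+j}(u)\|=O(e^{-cj^{2/3}})$ as $j\to\infty$, for some $c>0$. Then there is $P\in\Pi_n^d$ such that, for all $t$,
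\[
\|u[t]-P[t]\|\le C\sin^2t\,\sum_{j\ge1}j^{2d+1}e^{Cm\sqrt{j/n}}\,\|c_{n+j}(u)\|.
\]
\end{lem}

\begin{proof}
Put $n_1=n-2d$ and $\lambda=(d-1)/2$. We may assume that $n_1\ge n/2$.

\step1 We construct harmonics with a prescribed top coefficient. For $k>n_1$, $g\in X_m$ and $x=(x',x_{d+1})\in\SS^d$, let
\[
B_kg(x)=z_k\int_Y(x_{d+1}-ix'\cdot\xi)^kg(\xi)\,d\xi,\qquad
z_k^{-1}=\int_Y\Bigl(\frac{1+\omega\cdot\xi}2\Bigr)^kd\xi\asymp k^{-\lambda}.
\]
This is a spherical harmonic of degree $k$. It has angular degree $m$ by the Funk--Hecke formula. For $r\in[-1,1]$,
\[
\cos t-ir\sin t=\frac{1+r}2e^{-it}+\frac{1-r}2e^{it},\qquad|\cos t-ir\sin t|^2=1-(1-r^2)\sin^2t .
\]
By the first identity, $c_k(B_kg)=V_kg$, where $V_k$ is convolution on $Y$ with the probability kernel $z_k((1+\omega\cdot\xi)/2)^k$. Its second moment is $O(1/k)$. By \eqref{bern}, $\|I-V_k\|\le Cm^2/k\le1/2$ on $X_m$ if $\va_0$ is small. (For $d=1$, $V_k=I$.) By the second identity, the kernel of $g\mapsto B_kg[t]$ has $L^1(Y)$-norm at most $Cz_k(k\sin^2t)^{-\lambda}$. Hence, for every $a\in X_m$, the harmonic $v_k=B_kV_k^{-1}a$ satisfies
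\begin{equation}\label{beam}
c_k(v_k)=a,\qquad\|v_k[t]\|\le C|\sin t|^{1-d}\|a\|,\qquad\|v_k\|_\infty\le Ck^\lambda\|a\|.
\end{equation}

\step2 We prescribe all the coefficients above $n_1$. Let $(b_k)_{k>n_1}$ be a finitely supported sequence in $X_m$. Since $c_l(v_k)=0$ for $l>k$, downward induction gives $a_k\in X_m$ such that $v=\sum_{k>n_1}v_k$, with $v_k=B_kV_k^{-1}a_k$, satisfies $c_k(v)=b_k$ for all $k>n_1$.

To estimate $a_k$, put $\zeta=e^{it}$ and $D=-\Delta_Y+\lambda(\lambda-1)$, and work in the half-plane $\im t>0$. The eigenvalue equation for $v_l$ says that $U_l(t)=\zeta^{-\lambda}(1-\zeta^2)^\lambda v_l[t]$ solves
\begin{equation}\label{ode}
U''+\bigl((l+\lambda)^2-D/\sin^2t\bigr)U=0 .
\end{equation}
We have $1/\sin^2t=-4\sum_{i\ge1}i\zeta^{2i}$. Therefore \eqref{ode} with $l=k$ also has the Frobenius solution $Z_k=\zeta^{k+\lambda}\sum_{j\ge0}y_j\zeta^{2j}$, whose coefficients are the polynomials in $D$ given by
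\[
y_0=I,\qquad j(k+\lambda+j)\,y_j=D\sum_{i=1}^ji\,y_{j-i}.
\]
By \eqref{bern}, $\|D\|/(k+\lambda+j)\le\eta:=Cm^2/n$ on $X_m$. By induction, $\|y_j\|$ is at most the $j$th Taylor coefficient of $\exp(\eta z/(1-z))$. Evaluating this function at $z=(1+\sqrt{\eta/j})^{-1}$ gives $\|y_j\|\le e^{2\sqrt{\eta j}}$. The Taylor coefficients of $(1-z)^\lambda$ are absolutely summable, so
\[
(1-z)^\lambda\sum_jy_jz^j=\sum_jq_{k,j}z^j,\qquad\|q_{k,j}\|\le Ce^{2\sqrt{\eta j}}.
\]

The product $Z_kU_l$ is a Laurent series in $\zeta$ with constant term $\sum_jq_{k,j}c_{k+2j}(v_l)$. For $l=k$ this term equals $a_k$. For $l\ne k$ it vanishes, because by \eqref{ode} the product is then a constant multiple of the $t$-derivative of the Laurent series $Z_kU_l'-Z_k'U_l$. Summing over $l$, we get
\[
a_k=\sum_{j\ge0}q_{k,j}b_{k+2j}.
\]
Together with \eqref{beam}, this yields
\begin{equation}\label{interp}
\|v[t]\|\le C|\sin t|^{1-d}\sum_{l\ge1}l\,e^{2\sqrt{\eta l}}\|b_{n_1+l}\|.
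\end{equation}
If instead $\|b_{n_1+l}\|=O(e^{-cl^{2/3}})$, the same formula defines $a_k$ that decay faster than any power of $k$. Then $v=\sum v_k$ is smooth, and it is the uniform limit of the functions obtained from truncations of $(b_k)$. So $c_k(v)=b_k$ and \eqref{interp} remain true.

\step3 Apply Step 2 to
\[
b_k=(-4)^d\sum_{i\ge0}\binom{i+2d-1}{i}c_{k+2d+2i}(u),\qquad k>n_1 .
\]
Since $\sin^{2d}t=(-4)^{-d}\zeta^{-2d}(1-\zeta^2)^{2d}$, the smooth function $Q=u-(1-x_{d+1}^2)^dv$ has $c_k(Q)=0$ for $k>n$. The same holds for $k<-n$, because $Q[-t](\omega)=Q[t](-\omega)$.

Let $h$ be a spherical harmonic of degree $\ell\le m$ on $Y$. Then $\int_YQ[t]\,h$ is a trigonometric polynomial of degree at most $n$ and of parity $(-1)^\ell$. It vanishes to order $\ell$ at $0$ and $\pi$, since $Q$ is smooth. It is therefore $\sin^\ell t$ times a polynomial in $\cos t$ of degree at most $n-\ell$. Thus $P=\operatorname{Re}Q\in\Pi_n^d$, and the required bound follows from \eqref{interp}.
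\end{proof}

\section{Proof of Theorem \ref{thm1}}

Choose $P_n\in\Pi_n^d$ with $\|P_n\|_p=1$, $\|P_n\|_q=C_n$ and $P_n(e)=\|P_n\|_\infty$. Put
\[
P_n^*(x)=n^{-d/p}P_n(\psi(x/n)),\qquad d\sigma_n=\chi_{B(\pi n)}(x)\sinc^{d-1}(|x|/n)\,dx .
\]
With respect to $d\sigma_n$, the function $P_n^*$ has $L^p$-norm $1$ and $L^q$-norm $\nu_n:=n^{-\ga}C_n$. The following lemma contains Theorem \ref{thm1}(i).

\begin{lem}\label{lem-conc}
We have $\nu_n\to\LL$. Every subsequence of $(P_n^*)$ has a further subsequence converging in $C^\infty_{\rm loc}$ to some $f\in\EE_p^d$ with $\|f\|_p=1$, $\|f\|_q=\LL$ and $f(0)=\|f\|_\infty$. Moreover,
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{R\le|x|\le\pi n}|P_n^*(x)|=0 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{liminf}, $\nu:=\limsup\nu_n\in[\LL,\infty)$. Consider any subsequence along which $\nu_n\to\nu$. The functions $P_n^*$ are uniformly bounded by Nikolskii's inequality, and have type $1$ by Lemma \ref{lem-lift}. By Bernstein's inequality, a further subsequence converges in $C^\infty_{\rm loc}$ to some $f$. Then $f\in\EE_p^d$, $f(0)=\|f\|_\infty$ and $\alpha:=\|f\|_p^p\le1$.

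If $q=\infty$, then $\nu=f(0)\le\LL\alpha^{1/p}$, so $\nu=\LL$ and $\alpha=1$.

Let $q<\infty$. From $\nu_n^q\le P_n^*(0)^{q-p}$ we see that $\alpha>0$. Fix $\delta>0$, put $k=\lfloor\delta n\rfloor$, and set
\[
\varphi_n=\Bigl(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\Bigr)^2\in\Pi_k^d,\qquad\theta=\rho(\cdot,e).
\]
The function $\varphi_n(\psi(x/n))$ tends locally uniformly to $\varphi(x)=S(\delta|x|)^2$. On $B(\pi n)$ it lies between $0$ and $\min\{1,C(\delta|x|)^{-2}\}$. Hence the inequality $\|(1-\varphi_n)P_n\|_q\le C_{n+k}\|(1-\varphi_n)P_n\|_p$ gives, in the limit,
\[
\nu^q-\int\bigl(1-(1-\varphi)^q\bigr)|f|^q\le\nu^q(1+\delta)^{\ga q}\Bigl(1-\int\bigl(1-(1-\varphi)^p\bigr)|f|^p\Bigr)^{q/p}.
\]
Letting $\delta\to0$, we obtain
\[
\nu^q\alpha\le\nu^q\bigl(1-(1-\alpha)^{q/p}\bigr)\le\|f\|_q^q\le\LL^q\alpha^{q/p}.
\]
Since $\nu\ge\LL$ and $q>p$, this forces $\alpha=1$ and $\nu=\LL=\|f\|_q$.

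In both cases \eqref{liminf} now shows that $\nu_n\to\LL$, so the argument applies to every subsequence. As $\alpha=1$ for every limit $f$,
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|x|>R}|P_n^*|^p\,d\sigma_n=0 .
\]
The Lipschitz constant of $P_n$ is $O(n^{1+d/p})$. So if $|P_n|>\va n^{d/p}$ at some point, then the integral of $|P_n|^p$ over the cap of radius $1/n$ about that point is at least $c(\va)>0$. This proves \eqref{tight}.
\end{proof}

From now on we consider two families of extremal functions $F_n$:
\begin{itemize}
\item[(S)] $F_n=P_n$ on $\SS^d$, and $N=n$;
\item[(E)] $F_n(x)=N^{d/p}f(Nx)$ on $\RR^d$, and $N=n+d/p$, where $f$ is a fixed limit from Lemma \ref{lem-conc}.
\end{itemize}
In both cases
\begin{equation}\label{size}
\|F_n\|_p=1,\qquad\|F_n\|_q=(\LL+o(1))N^\ga,\qquad\|F_n\|_\infty\le CN^{d/p}.
\end{equation}
In case (E) we put $F_n^*=f$ and $d\sigma_n=dx$. The analogue of \eqref{tight} then holds, because $f\in L^p$ is uniformly continuous.

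\begin{lem}\label{lem-mom}
In case {\rm(E)},
\begin{equation}\label{mom}
\int|F_n|^p\mu=O(n^{-1}),\qquad\int|F_n|^q\mu=o(n^{-1})\|F_n\|_q^q\quad(\text{if }q<\infty).
\end{equation}
In case {\rm(S)}, the same holds along any set of $n$ on which $C_n\ge\LL n^\ga$.
\end{lem}

\begin{proof}
Let $I=\int|F_n|^p\mu$ and $J=\|F_n\|_q^{-q}\int|F_n|^q\mu$, with $J=0$ if $q=\infty$. Split the integral in $J$ at distance $R/N$ from the base point. By \eqref{tight} and \eqref{size}, for every $\va>0$ and all large $n$,
\begin{equation}\label{absorb}
J\le\va I+C(\va)n^{-2}.
\end{equation}
Let $a=\lceil(d+1)/p\rceil$. Multiply $F_n$ in case (E), or $F_n\circ\psi$ in case (S), by $\sinc^a|x|$. The product $g$ has type $N+a$, and $\|g\|_p^p\le1-cI$. Also $\|g\|_q^q\ge(1-CJ)\|F_n\|_q^q$ if $q<\infty$, while $\|g\|_\infty=\|F_n\|_\infty$. These bounds are immediate in case (E), and follow from Lemma \ref{lem-lift} with $b=a$ in case (S). Since $\|g\|_q\le\LL(N+a)^\ga\|g\|_p$ and $\|F_n\|_q\ge\LL N^\ga$, we get
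\[
1-CJ\le(1+C/n)(1-cI).
\]
Thus $I\le C(J+1/n)$. By \eqref{absorb}, $I=O(1/n)$, and then $J=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}(ii), (iii)}]
For (ii), only those $n$ with $C_n\ge\LL n^\ga$ need to be considered. Apply Lemma \ref{lem-lift} to $P_n$ with $a=\lceil(d+1)/p\rceil$ and $b=\lceil(d-1)/p\rceil$. The resulting $g$ has type $n+s_{d,p}$ and $\|g\|_p\le1$. By \eqref{mom}, $\|g\|_q\ge(1-o(1/n))C_n$. This proves (ii).

In (iii), it remains to prove the lower estimate. It is contained in \cite{GM1} if $q=\infty$, and in Theorem \ref{thm2} if $p\ge1$. Let $p<1$ and $q<\infty$, and take $F_n$ from (E). Then $F_n\in L^1(\RR)$, so $P(t)=\sum_kF_n(t+2\pi k)$ is a trigonometric polynomial of degree at most $N$. By subadditivity and \eqref{mom}, $\|P\|_p\le1$ and $\int_{-\pi}^\pi|P-F_n|^p=O(1/n)$. Now use the elementary inequality $|x+z|^q\ge|x|^q-C|x|^{q-p}|z|^p$ together with \eqref{size} and \eqref{mom}. It gives $\|P\|_q^q\ge(1-O(1/n))\|F_n\|_q^q$, as required.
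\end{proof}

\section{Proof of Theorem \ref{thm2}: angular averaging}

\begin{prop}\label{prop-av}
Assume the hypotheses of Theorem {\rm\ref{thm2}}. For each of the families {\rm(S)} and {\rm(E)} there are integers $1\le m_n=o(\sqrt n)$ and functions $H_n$ with the following properties. The function $H_n$ lies in $\Pi_n^d$ in case {\rm(S)} and has type $N$ in case {\rm(E)}. It has angular degree $m_n$, and
\[
\|H_n\|_p=1,\qquad\|H_n\|_q\ge(1-o(n^{-1}))\|F_n\|_q .
\]
Furthermore, \eqref{size} holds for $H_n$, and \eqref{mom} holds for $H_n$ whenever it holds for $F_n$. If $q=\infty$, then $H_n$ attains its norm at the base point.
\end{prop}

\begin{proof}
If $d=1$, take $H_n=F_n$. If $q=\infty$, take for $H_n[t]$ the mean of $F_n[t]$ over $Y$. So let $d\ge2$ and $1<p<q<\infty$.

Let $A_m$ be convolution on $Y$ with the probability kernel $k_m$ proportional to
\[
\Bigl(\frac{\sin(J\alpha/2)}{\sin(\alpha/2)}\Bigr)^{2d+4},\qquad J=\Bigl\lfloor\frac m{d+2}\Bigr\rfloor+1,
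\]
where $\alpha$ is the distance on $Y$. We let $A_m$ act on the angular variable. It produces functions of angular degree $m$, and it does not increase $L^r$-norms with radial weights for $r\ge1$. It preserves degree and type, being a finite combination of isotypic projections for $O(d)$.

Put $\tau_m=(d-1)^{-1}\int_Y(1-\cos\alpha)k_m$. Then $\tau_m\asymp m^{-2}$, and the fourth moment of $k_m$ is $O(m^{-4})$. Taylor's formula gives
\begin{equation}\label{vor}
A_mg-g=\tau_m\Delta_Yg+O(\tau_m^2\|g\|_{C^4(Y)}).
\end{equation}
Let $\hat k_m(\ell)$ be the eigenvalue of $A_m$ on harmonics of degree $\ell$, and let $\lambda_\ell=\ell(\ell+d-2)$. The derivative of the normalized Gegenbauer polynomial is bounded on $[-1,1]$ by its value $\lambda_\ell/(d-1)$ at $1$. Hence
\begin{equation}\label{eig}
0\le\frac{1-\hat k_m(\ell)}{\tau_m}\le\lambda_\ell,\qquad\lim_{m\to\infty}\frac{1-\hat k_m(\ell)}{\tau_m}=\lambda_\ell .
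\end{equation}

\step1 Let $f\in\EE_p^d$ satisfy $\|f\|_p=1$ and $\|f\|_q=\LL$. Put
\[
\Phi(s)=\frac{|s|^p}p-\frac{|s|^q}{q\LL^q},\qquad D(R)=\int_{B(R)}\Phi'(f)\,\Delta_Yf\,dx .
\]
We show that $D(R)\to0$ as $R\to\infty$.

By extremality, $\int\Phi'(f)g=0$ for all $g\in\EE_p^d$. Take $g=A_mf-f$. Then \eqref{vor} gives
\begin{equation}\label{DR}
D(R)=\lim_{m\to\infty}\frac1{\tau_m}\int_{|x|>R}\Phi'(f)(f-A_mf)\,dx .
\end{equation}
Let $V(s)=|s|^{p/2}\operatorname{sgn}s$. Since $1<p<q$, we have $\Phi''(s)\asymp|s|^{p-2}$ for small $s\neq0$. Therefore
\[
(\Phi'(s)-\Phi'(s'))(s-s')\asymp|V(s)-V(s')|^2
\]
for small $s,s'$. Let $R\ge R_0$, with $R_0$ so large that this applies to the values of $f$ outside $B(R_0)$. Symmetrizing in the two angular variables, we see that the integral in \eqref{DR} is comparable to
\[
\int_{|x|>R}U\,(U-A_mU)\,dx=\sum_\ell(1-\hat k_m(\ell))\int_{|x|>R}U_\ell^2\,dx .
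\]
Here $U=V(f)\in L^2(\RR^d)$, and $U_\ell$ are its angular harmonic components. By \eqref{eig} and Fatou's lemma,
\[
D(R)\asymp\sum_\ell\lambda_\ell\int_{|x|>R}U_\ell^2\,dx,\qquad R\ge R_0 .
\]
The right side is finite at $R=R_0$, because the left side is. So it tends to $0$ by dominated convergence.

\step2 Let $m=m(n)\to\infty$ be any sequence, and put
\[
x_n=\|A_mF_n\|_p^p,\qquad y_n=\|A_mF_n\|_q^q/\|F_n\|_q^q .
\]
We show that
\begin{equation}\label{cost}
x_n\to1,\qquad y_n^{1/q}x_n^{-1/p}\ge1-o(m^{-2}).
\end{equation}

By Lemma \ref{lem-conc}, it suffices to treat a subsequence along which $F_n^*\to f$ in $C^\infty_{\rm loc}$, with $f$ as in Step 1. Since $F_n$ is extremal, $y_n\le x_n^{q/p}\le x_n\le1$. Let $\nu_n=N^{-\ga}\|F_n\|_q$ and
\[
\Phi_n(s)=\frac{|s|^p}p-\frac{|s|^q}{q\nu_n^q},\qquad\Psi_n(s)=\frac{|s|^p}2-\frac{|s|^q}{\nu_n^q}.
\]
Both functions are $C^1$, and both are convex on a neighbourhood of $0$ independent of $n$.

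Fix a large $R$. By \eqref{tight} and Jensen's inequality, replacing $F_n^*$ by $A_mF_n^*$ does not increase the $d\sigma_n$-integrals of $\Phi_n(F_n^*)$ and $\Psi_n(F_n^*)$ over $|x|>R$. On $B(R)$, \eqref{vor} shows that $(A_mF_n^*-F_n^*)/\tau_m\to\Delta_Yf$ uniformly. Consequently
\[
\frac{1-y_n}q-\frac{1-x_n}p\le\tau_m\bigl(D(R)+o(1)\bigr),\qquad(1-y_n)-\frac{1-x_n}2\le O(\tau_m).
\]
The second inequality gives $0\le1-x_n\le1-y_n=O(\tau_m)$. The first then gives
\[
\log\bigl(y_n^{1/q}x_n^{-1/p}\bigr)\ge-\tau_m(D(R)+o(1)).
\]
Letting $R\to\infty$ and using Step 1, we obtain \eqref{cost}.

\step3 For each fixed $i$, \eqref{cost} with $m=\lceil\sqrt n/i\rceil$ shows that the relative loss is $o(1/n)$. Hence the same is true for $m_n=\lceil\sqrt n/i_n\rceil$ if $i_n\to\infty$ slowly enough. The functions $H_n=A_{m_n}F_n/\|A_{m_n}F_n\|_p$ have all the stated properties.
\end{proof}

\section{Proof of Theorem \ref{thm2}: lower and upper estimates}

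Both estimates follow from one construction.

\begin{prop}\label{prop-tr}
Let $H=H_n$ be as in Proposition {\rm\ref{prop-av}}, and assume that \eqref{mom} holds for all large $n$. Let $0<\va<1$. In case {\rm(E)}, let $R=1$ and $n'=n$. In case {\rm(S)}, let $R$ be an integer, sufficiently large in terms of $\va$, and let $n'=\lceil R(n+d/p)\rceil$. Then, for all large $n$,
\[
R^{-\ga}C_{n'}\ge(1-C\va/n)\,\|H\|_q,
\]
where $C$ does not depend on $\va$ or $R$.
\end{prop}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
Case (E) and Lemma \ref{lem-mom} give
\[
C_n\ge\LL(n+d/p)^\ga(1-o(1/n)).
\]
In particular, $C_n\ge\LL n^\ga$ for large $n$. So \eqref{mom} holds in case (S) as well. That case, together with Theorem \ref{thm1}(ii) for the degree $n'$, gives for large $n$
\[
\Bigl(1-\frac{C\va}n\Bigr)C_n\le R^{-\ga}C_{n'}\le\LL\Bigl(n+\frac dp+\frac{s_{d,p}+2}R\Bigr)^\ga .
\]
Since $\va$ is arbitrarily small and $R$ arbitrarily large, \eqref{main} follows.
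\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop-tr}}]
We transfer $H$ to the sphere of radius $R$. Put
\[
(a,b)=\Bigl(2-\frac{d+1}p,\ -\frac{d-1}p\Bigr)\ \text{in case (E)},\qquad
(a,b)=\Bigl(\frac{d+1}p,\ \frac{d-1}p\Bigr)\ \text{in case (S)}.
\]
In both cases $a,b\ge1-d$, and
\begin{equation}\label{gap}
\frac{n'+1}R\ge N+\frac{a+b}2,\qquad\frac{n'}R-N=O(1).
\end{equation}
Below we choose first $\delta$, then $R$, $T$ and $\eta$, and finally let $n\to\infty$. Constants $C$ are independent of $\va$ and of these parameters. Constants $C_\delta$ may depend on $\delta$, and constants $C_*$ on all of the parameters.

\step1 We define the multiplier. Let $w(t)=S(t)^a\cos^b(t/2)$, continued analytically from $(-\pi,\pi)$ to the upper half-plane. For $0<\delta<1$, let
\[
G(t)=\frac{\sinc t\,\sinc(i\delta)}{\sinc(t+i\delta)\,(1-i\delta t)},\qquad M=3d+5,\qquad W=wG^{2M}.
\]
In $\im t\ge-\delta/2$, the quotient $G(t)/\sinc t$ is holomorphic, has no zeros, and is bounded by $C_\delta e^{-\im t}$. By \eqref{fejer}, $wG^M$ is continuous in $\im t\ge0$, and
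\begin{align}
|w(t)G(t)^M|&\le C_\delta(1+|t|)^{-d-3}e^{\frac{a+b}2\im t},&&\im t\ge0,\label{w1}\\
|t^{d+1}w(t)G(t)^M|&\le C_\delta|\sin t|^{d+1}(1+|t|)^{-2},&&t\in\RR .\label{w2}
\end{align}

Let $Z=\pi\ZZ\setminus\{0\}$. For real $t$ we have $W(-t)=\overline{W(t)}$. So $W=|W|e^{i\beta}$ on $\RR\setminus Z$, with $\beta$ odd and real analytic. The product formula for the sine gives $|\sinc t|\le|\sinc(t+i\delta)|$ on $\RR$, whence $|G|\le\sinh\delta/\delta$ there. Moreover $G(0)=1$, $|G|$ is even on $\RR$, and $G\to1$ uniformly in the disc $|t|\le2$ as $\delta\to0$. We can therefore fix $\delta$ so that
\begin{equation}\label{delta}
|W|\le(1+\va\mu)|w|\ \text{ on }\RR\setminus Z,\qquad|\beta'(0)|\le\va .
\end{equation}

Take an even function $\chi_0$ of Gevrey class $3/2$, so that $|\chi_0^{(r)}|\le C^{r+1}r^{3r/2}$, with $0\le\chi_0\le1$, $\chi_0=1$ on $[-\frac12,\frac12]$ and $\supp\chi_0\subset(-1,1)$. For $T\ge2$ and $0<\eta<1$, put
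\[
\chi(t)=\chi_0(t/T)\prod_{z\in Z}\Bigl(1-\chi_0\Bigl(\frac{t-z}\eta\Bigr)\Bigr),\qquad v_0=t^{-d-1}G^M(\chi-1).
\]
Let $r_0=2d+3$. The function $G^M$ vanishes to order $M$ on $Z$, and its derivatives of order at most $r_0$ are $O((1+|t|)^{-M})$. Hence
\begin{equation}\label{v0}
\|v_0\|_{C^{r_0}(\RR)}\le C_\delta(\eta+T^{-M}).
\end{equation}
In case (S) we always take $T=R$.

\step2 We define an approximate polynomial. Modify $\beta$ outside a neighbourhood of $\supp\chi$ so that it becomes odd, smooth and compactly supported. For large $n$, the map $y(s)=s+\beta(s)/N$ is an odd diffeomorphism of $\RR$. Define
\[
U[y(s)]=\frac{\chi(s)|W(s)|}{y'(s)}\,H[s],\qquad u[t]=\sum_{k\in\ZZ}U[t+2\pi Rk].
\]
We regard $u$ as a function on the sphere of radius $R$. Its volume element is $\frac12|R\sin(t/R)|^{d-1}dt\,d\omega$ for $|t|\le\pi R$, and on it $\mu$ means $\mu(t)$.

For large $n$, only the term $k=0$ is present near $t=0$. There it is a smooth even function of $t$ times $H[y^{-1}(t)]$. Near the opposite pole, $u$ vanishes. So $u$ is real, smooth and of angular degree $m_n$.

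\step3 We estimate the high Fourier coefficients of $u$. For $j\ge1$, put $\xi=(n'+j)/R$ and $\tau=\xi/N-1$. By \eqref{gap}, $|\tau|\le Cj/N$. The substitution $t=y(s)$ gives
\[
c_{n'+j}:=\frac1{2\pi R}\int_{-\pi R}^{\pi R}u[t]e^{i\xi t}\,dt=\frac1{2\pi R}\int_\RR H[s]\,\chi We^{i\tau\beta}e^{i\xi s}\,ds .
\]
Let $Q_\tau$ be the Taylor polynomial of degree $d$ of $e^{i\tau\beta}$ at $0$, and set
\[
h(s)=s^{d+1}wG^MH[s]\,e^{i\xi s},\qquad v_\tau=s^{-d-1}G^M\bigl(\chi e^{i\tau\beta}-Q_\tau\bigr).
\]
For each $\omega$, the function $H[s](\omega)$ is entire in $s$ and is $O(e^{N|\im s|})$. By \eqref{gap}, \eqref{w1} and Cauchy's theorem in the upper half-plane, $\int_\RR H[s]WQ_\tau e^{i\xi s}ds=0$. For the same reason, the Fourier transform of $h$ is supported in $[(j-1)/R,\infty)$. Thus
\[
c_{n'+j}=\frac1{2\pi R}\int_\RR h\,v_\tau\,ds .
\]
By \eqref{w2}, H\"older's inequality and \eqref{mom}, we have $\int_\RR\|h(s)\|\,ds\le C_\delta N^{-1/p}$.

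For $j\ge2$, an antiderivative of $h$ is obtained by convolution with a kernel of $L^1$-norm $CR/(j-1)$ whose Fourier transform equals $1/(ix)$ for $x\ge(j-1)/R$. This is Bohr's inequality, and it can be iterated. Integrating by parts $r$ times, we get
\begin{equation}\label{bohr}
\|c_{n'+j}\|\le C_\delta N^{-1/p}\Bigl(\frac{CR}j\Bigr)^r\|v_\tau^{(r)}\|_\infty ,
\end{equation}
for all $r\ge0$ if $j\ge2$, and for $r=0$ if $j=1$.

The function $\beta$ is analytic near $\supp\chi$. Cauchy's estimates on discs of radius comparable to $(r+1)/(r+1+|\tau|)$ show that $|(e^{i\tau\beta})^{(r)}|\le C_*^{r+1}(1+r+|\tau|)^r$ on $\supp\chi$. Also, $G$ is holomorphic and bounded in a strip about $\RR$. Using Taylor's formula near $0$ and Leibniz's rule, we find
\[
\|v_\tau^{(r)}\|_\infty\le C_*^{r+1}\bigl(1+r^{3/2}+|\tau|\bigr)^{r+d+1}.
\]
Take $r=\lfloor c_*j^{2/3}\rfloor$ in \eqref{bohr}, with $c_*>0$ small. For all large $n$ and all $j\ge1$, this gives
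\begin{equation}\label{gev}
\|c_{n'+j}\|\le C_*N^{-1/p}j^{d+1}e^{-c_*j^{2/3}}.
\end{equation}

For fixed $j$, we have $\tau\to0$ and $v_\tau\to v_0$ in $C^{r_0}(\RR)$ as $n\to\infty$. Also $m_n^2/n'\to0$. Apply \eqref{bohr} with $r=r_0$ (with $r=0$ if $j=1$), and use dominated convergence, which \eqref{gev} justifies. With \eqref{v0}, we obtain
\[
\limsup_{n\to\infty}N^{1/p}\sum_{j\ge1}j^{2d+1}e^{Cm_n\sqrt{j/n'}}\|c_{n'+j}\|\le C_\delta R^{r_0}(\eta+T^{-M}).
\]
Now fix the remaining parameters so that $R^{r_0+d}(\eta+T^{-M})$ is small in terms of $\va$ and $\delta$. In case (E), take $T$ large and $\eta$ small. In case (S), where $T=R$, any sufficiently large $R$ will do with a suitable $\eta$, because $M>r_0+d$.

Lemma \ref{lem-proj}, applied after rescaling to the unit sphere, gives a polynomial $P$ of degree at most $n'$ such that $E=u-P$ satisfies
\[
\|E[t]\|\le\va R^{-d}N^{-1/p}\mu(t),\qquad|t|\le\pi R .
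\]
In particular,
\begin{equation}\label{err}
E[0]=0,\qquad\int|E/\mu|^p\le C\va^p/N .
\end{equation}

\step4 We estimate $\|P\|_p$. Put $\Theta(s)=\va(\mu(s)+1/N)$. The three functions $y'(s)$, $y(s)/s$ and $|w(y(s))/w(s)|$ are even and smooth near $\supp\chi$. On $\supp\chi$, each differs from its value at $0$ by at most $C_*\mu(s)/N$. By \eqref{delta}, for large $n$ all three are $1+O(\Theta(s))$ there, with an absolute implied constant.

In case (E), we have $|t|^{d-1}|w(t)|^{-p}=|S(t)|^{2-2p}|\sin t|^{d-1}$. Jensen's inequality with the weights $S(t+2\pi k)^2$ gives
\[
\int|u|^p\le\frac12\int_\RR\|U[t]\|^p\frac{|t|^{d-1}}{|w(t)|^p}\,dt\le\frac12\int_\RR(1+C\Theta)\|H[s]\|^p|s|^{d-1}\,ds .
\]
In case (S), $U$ is supported in $|t|<\pi R$, and $|w(s)|^p|s|^{d-1}=S(s)^2|\sin s|^{d-1}$. Since $|R\sin(t/R)|\le|t|$,
\[
\int|u|^p\le\frac12\int_\RR\|U[t]\|^p|t|^{d-1}\,dt\le\frac12\int_\RR(1+C\Theta)\|H[s]\|^pS(s)^2|\sin s|^{d-1}\,ds .
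\]
Here we use \eqref{fejer} and the bound $\sum_kS(s+2\pi k)^2\mu(s+2\pi k)\le C\mu(s)$ for $|s|\le\pi$. In both cases, \eqref{mom} and the same computation with the additional weight $\mu$ give
\[
\int|u|^p\le1+C\va/N,\qquad\int|u|^p\mu\le C/N .
\]
By H\"older's inequality and \eqref{err},
\begin{equation}\label{cross}
\int|u|^{p-1}|E|\le\Bigl(\int|u|^p\mu\Bigr)^{1-1/p}\Bigl(\int|E/\mu|^p\mu\Bigr)^{1/p}\le\frac{C\va}N .
\end{equation}
Since $|P|^p\le|u|^p+C|u|^{p-1}|E|+C|E|^p$, we conclude that $\|P\|_p\le1+C\va/N$.

\step5 We estimate $\|P\|_q$. If $q=\infty$, then \eqref{err} and \eqref{delta} give
\[
\|P\|_\infty\ge\|H\|_\infty/y'(0)\ge(1-\va/N)\|H\|_\infty .
\]
Let $q<\infty$, and let $K$ be the cap $|t|\le\eta/4$. For large $n$ we have $u=U$ on $K$, and there $\chi=1$, $|W(s)|\ge1-C_*s^2$ and $|u|\le CN^{d/p}$. Substituting $t=y(s)$ and using the second relation in \eqref{mom}, we get for large $n$
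\[
\int_K|u|^q\ge\Bigl(1-\frac{C\va}N\Bigr)\|H\|_q^q-C_*\int|H|^q\mu\ge\Bigl(1-\frac{C\va}N\Bigr)\|H\|_q^q .
\]
By convexity, $|P|^q\ge|u|^q-q|u|^{q-1}|E|$. By \eqref{cross} and \eqref{size},
\[
\int_K|u|^{q-1}|E|\le CN^{d(q-p)/p}\,\frac\va N\le\frac{C\va}N\|H\|_q^q .
\]
Thus $\|P\|_q\ge(1-C\va/N)\|H\|_q$ for every $q$.

On the sphere of radius $R$ we have $\|P\|_q\le R^{-\ga}C_{n'}\|P\|_p$. Steps 4 and 5 now give the proposition.
\end{proof}

\end{document}
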